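\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\td}{tr.deg}

\begin{document}

\title[Severi varieties on Enriques surfaces]{Dimension of Severi varieties on Enriques surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the dimensions of the families of curves of given geometric genus on Enriques surfaces in every positive characteristic. They are the same as over the complex numbers if the surface is not unirational, and they are unbounded if it is.
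\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. For a smooth projective surface $X$ we denote by $V_g(X)$ the Severi variety of integral curves of geometric genus $g$ on $X$, each curve being identified with its normalization $h:C\to X$.

Over the complex numbers the dimension of $V_g(X)$ is found by deformation theory, following Zariski \cite{Za}; see Dedieu and Sernesi \cite{DS}. For nodal curves on a complex Enriques surface, Ciliberto, Dedieu, Galati and Knutsen \cite{CDGK} showed that a component has dimension $g-1$, unless its curves split in the covering $K3$ surface, in which case it has dimension $g$. The classical upper bounds rest on a lemma of Arbarello and Cornalba \cite{AC}: the torsion of the normal sheaf of $h$ does not contribute to the dimension.

This lemma depends on generic smoothness, and it fails in characteristic $p$. Tyomkin \cite{Ty} recovered Zariski's bound for toric surfaces by tropical methods. For $K3$ surfaces, Chen, Gounelas and Liedtke \cite{CGL} verify the expected dimension under additional hypotheses, for example for nodal curves, and take it as an assumption in their regeneration theorem. For Enriques surfaces the case $g=0$ is understood by the work of Shioda \cite{Sh}, Blass \cite{Bla}, Crew \cite{Cr} and Zou \cite{Zou}: rational curves move if and only if the surface is unirational. To our knowledge, the dimension has not been determined for curves of positive genus with arbitrary singularities.

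The aim of this paper is to settle this problem for all Enriques surfaces and all $g$. If $\pi:Y\to S$ is an \'etale double cover, we call a curve $h:C\to S$ \emph{split} when $h$ lifts to $Y$. Our main result is as follows; see Theorem \ref{Main1} and Proposition \ref{unirational}.

\begin{theorem}\label{main}
Let $S$ be an Enriques surface over $k$ and let $g\geq 0$.
\begin{itemize}
\item[$(1)$] Assume that $S$ is not unirational. Then $S$ has an \'etale double cover by a $K3$ surface. An irreducible component of $V_g(S)$ has dimension $g$ if its curves are split, and dimension $g-1$ otherwise.
\item[$(2)$] Assume that $S$ is unirational. Then $V_g(S)$ has irreducible components of arbitrarily large dimension.
\end{itemize}
\end{theorem}

\begin{remark}
For $p=2$ the surfaces in $(1)$ are the singular Enriques surfaces. For odd $p$ they are those whose covering $K3$ surface is not supersingular, and this $K3$ surface need not be ordinary. The preprint \cite{Zou} is used only to identify the latter condition with non-unirationality.
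\end{remark}

We give examples of both kinds of components. We also show that assertion $(1)$ cannot be obtained from tangent spaces. In odd characteristic \emph{every} surface in $(1)$ has components of dimension $g-1$ along which $V_g(S)$ is non-reduced and whose general member is not an immersion (Theorem \ref{Main2}). They are constructed from an inseparable self-map of $S$.

The surface $S$ has no transcendental cohomology of its own. Passing to the $K3$ cover $Y$ replaces a non-split curve of genus $g$ by one of genus $2g-1$, so a bound for curves on $Y$ loses a factor of two. We therefore work with zero-cycles on $Y$ that are anti-invariant under the covering involution. A $d$-dimensional family of curves passes through $d$ general points, and these depend on $2d$ parameters. The anti-invariant cycle attached to the points is determined, up to rational equivalence, by the curve and by a point of its Prym variety, hence by $d+g-1$ parameters. We prove that rational equivalence cannot lower the number of parameters, so that $d\leq g-1$.

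The count with Prym varieties is the one by which Voisin \cite{Vo} showed that symplectic involutions of complex $K3$ surfaces act trivially on $\CH_0$; here it is used in the opposite direction. The statement on the number of parameters is an anti-invariant form of the theorem of Mumford \cite{Mu}. His proof uses $2$-forms, which may vanish on inseparable covers. We replace them by Roitman's reduction to finite-dimensionality \cite{Ro} and by the decomposition of correspondences of Bloch \cite{Blo} and Bloch and Srinivas \cite{BS}.

The paper is organized as follows. Section \ref{sec2} collects known facts on Enriques surfaces and the lower bounds for the dimension. Section \ref{sec3} contains the examples. In section \ref{sec4} we study anti-invariant zero-cycles, and in section \ref{sec5} we deduce the upper bounds. The main theorems are proved in section \ref{sec6}.

\section{Preliminaries}\label{sec2}

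We write $\rho(X)$ for the Picard number and $b_2(X)$ for the second Betti number of a smooth projective surface $X$. A $K3$ surface $Y$ is called supersingular if $\rho(Y)=22$. In that case the discriminant group of $\NS(Y)$ is $({\bf Z}/p{\bf Z})^{2\sigma}$, and $\sigma$ is the Artin invariant of $Y$ (Artin \cite{A}).

An Enriques surface $S$ has numerically trivial canonical class and satisfies $\rho(S)=b_2(S)=10$. Its N\'eron--Severi group modulo torsion is unimodular, and it has a genus one fibration over ${\bf P}^1$. If $p$ is odd, then $S$ has an \'etale double cover by a $K3$ surface, and each genus one fibration has two double fibers. If $p=2$, then $S$ is classical, supersingular or singular, and it has an \'etale $K3$ cover exactly when it is singular. For these facts see Bombieri and Mumford \cite{BM} and Cossec and Dolgachev \cite{CD}.

\begin{proposition}\label{known}
An Enriques surface $S$ which is not unirational has an \'etale double cover by a $K3$ surface $Y$ with $\rho(Y)<22$.
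\end{proposition}

\begin{proof}
Let $p=2$. Classical and supersingular Enriques surfaces are unirational (Blass \cite{Bla}). The $K3$ cover of a singular Enriques surface is ordinary (Crew \cite{Cr}; Katsura and Kondo \cite[Theorem A.1]{KK}), so its Picard number is at most $20$.

Let $p$ be odd, and suppose that the $K3$ cover $Y$ is supersingular. The pullback of $\NS(S)$ is a sublattice of $\NS(Y)$ of rank $10$ whose determinant is prime to $p$. It is an orthogonal summand over ${\bf Z}_p$, and hence $2\sigma\leq 12$. By Zou \cite[Theorem A]{Zou}, a supersingular $K3$ surface with $\sigma\leq 9$ is unirational. So $S$ is unirational.
\end{proof}

Next we fix the scheme structure on $V_g(X)$. It is the open part of the space of stable maps consisting of the morphisms $h:C\to X$ such that $C$ is a smooth connected curve of genus $g$ and $h$ is birational onto its image. Such maps have no automorphisms, and $V_g(X)$ is a scheme locally of finite type (see \cite[\S 2]{CGL}). Over any algebraically closed field, its points correspond bijectively to the integral curves of geometric genus $g$. The tangent space at $h$ is $H^0(C,N_h)$, where $N_h$ is the cokernel of $dh:T_C\to h^*T_X$. The length of the torsion of $N_h$ is the degree of the divisor of zeros of $dh$.

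Let $\pi:Y\to S$ be an \'etale double cover. The number of connected components of $C\times_SY$ is locally constant on $V_g(S)$. Thus each irreducible component of $V_g(S)$ consists either of split curves or of non-split curves, and we call it split or non-split accordingly.

The following lower bounds are standard (cf.\ \cite[\S 2]{CGL}).

\begin{lemma}\label{lower}
Let $S$ be an Enriques surface with an \'etale $K3$ cover $\pi:Y\to S$. Every component of $V_g(S)$ has dimension at least $g-1$. Every split component has dimension at least $g$.
\end{lemma}

\begin{proof}
By deformation theory, the dimension of $V_g(S)$ at any point $h$ is at least
$$3g-3+\chi(h^*T_S)=g-1.$$
Suppose that $h=\pi\circ h'$. Since $\pi$ is \'etale, $h$ and $h'$ have the same deformations. Let $R=k[[t_1,\ldots,t_{20}]]$ be the base of the universal deformation of $Y$ in characteristic $p$. Let $A$ be the complete local $R$-algebra parametrizing deformations of the triple $(C,h',Y)$. The same count gives $\dim A\geq 20+g-1$.

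The image of the deformed curve defines a lifting of the non-trivial line bundle $\calO_Y(h'(C))$ over $A$. By Deligne \cite[Th\'eor\`eme 1.6]{De}, the locus over which this line bundle lifts is defined by one non-zero element $f\in R$. So $A$ is an algebra over $R/(f)$, which has dimension $19$. Hence $\dim A/\mathfrak{m}_RA\geq g$.

It remains to apply these local bounds at a point lying on only one component.
\end{proof}

Finally we recall a theorem on independent transversals, in the case of algebraic independence.

\begin{proposition}\label{Rado}{\rm (Rado \cite{Ra})}
Let $F\subset\Omega$ be fields and let $A_1,\ldots,A_s$ be finite subsets of $\Omega$. Assume that
$$\td_F F\Bigl(\bigcup_{j\in J}A_j\Bigr)\geq |J|$$
for every $J\subset\{1,\ldots,s\}$. Then there are $w_j\in A_j$ such that $w_1,\ldots,w_s$ are algebraically independent over $F$.
\end{proposition}

\section{Examples}\label{sec3}

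\subsection{Linear systems}
We will use the following observation twice.

\begin{lemma}\label{injective}
Let $H$ be a very ample divisor on a smooth projective surface $X$. Let $\psi:U\to S$ be a quasi-finite morphism defined on a dense open subset $U\subset X$. For a general $C\in|H|$, the restriction of $\psi$ to $C\cap U$ is generically injective.
\end{lemma}

\begin{proof}
The pairs $x\neq x'$ in $U$ with $\psi(x)=\psi(x')$ form a set of dimension at most $2$. Each pair imposes two conditions on $|H|$. So the triples $(C,x,x')$ with $x,x'\in C$ form a set of dimension at most $\dim|H|$, and a general $C$ contains only finitely many such pairs.
\end{proof}

\begin{example}
Let $S$ be an Enriques surface with an \'etale $K3$ cover $\pi:Y\to S$. A smooth very ample curve on $S$ is non-split, because its preimage is ample and therefore connected. On the other hand, a general member of a very ample linear system on $Y$ is mapped birationally to a split curve on $S$, by Lemma \ref{injective}. Thus both kinds of components occur.
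\end{example}

\subsection{Unirational surfaces}

\begin{proposition}\label{unirational}
Let $S$ be a unirational smooth projective surface. For every $g\geq0$, the scheme $V_g(S)$ has components of arbitrarily large dimension.
\end{proposition}

\begin{proof}
Choose a quasi-finite morphism $\psi:U\to S$ from a dense open subset $U\subset{\bf P}^2$. Fix a smooth curve $C$ of genus $g$ and a line bundle $M$ on $C$ of degree $e\geq 2g+1$. The triples $w\in H^0(C,M)^{\oplus 3}$ without common zeros form an open set $W$ of dimension $3(e+1-g)$. Each of them defines a morphism $j_w:C\to{\bf P}^2$.

For distinct points $c,c'\in C$, the map
$$W\to{\bf P}^2\times{\bf P}^2,\qquad w\mapsto(j_w(c),j_w(c'))$$
is flat, since $M$ separates points. The pairs in $U\times U$ with the same image under $\psi$ form a set of codimension $2$. As in Lemma \ref{injective}, it follows that $\psi\circ j_w$ is generically injective for a general $w$. Hence $C$ is purely inseparable over its image in $S$, and this image has geometric genus $g$.

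For a general $w$, the map $j_w$ is birational onto $j_w(C)$. The image of $C$ in $S$ determines $j_w(C)$ up to finitely many choices. The curve $j_w(C)$ determines $w$ up to a scalar and an automorphism of $C$. Therefore the images form a family of dimension at least $3(e+1-g)-4$, and $e$ is arbitrary.
\end{proof}

\subsection{Images under an inseparable map}
Tyomkin \cite{Ty} found Severi varieties with non-nodal general member on certain toric surfaces in characteristic $p$. We obtain such families on Enriques surfaces from multiplication by $p$ on an elliptic fibration, a map which Zou \cite{Zou} uses to move rational curves on $K3$ surfaces.

\begin{proposition}\label{cusps}
Let $p$ be odd and let $\phi:S\to{\bf P}^1$ be an elliptic fibration on an Enriques surface. For infinitely many $g$ there is an irreducible family of non-split curves in $V_g(S)$ of dimension at least $g-1$ such that, for its general member $h$, the torsion of $N_h$ has length at least $g$.
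\end{proposition}

\begin{proof}
The class $f$ of a fiber is twice a primitive class, so there is a divisor $D$ with $D\cdot f=2$. Let $S^\circ$ be the union of the smooth fibers of $\phi$. Define a finite morphism $\mu:S^\circ\to S^\circ$ over the base by the linear equivalence
$$\mu(x)\sim p\,x-\frac{p-1}{2}\,D$$
on the fiber through $x$. On each fiber, $\mu$ is multiplication by $p$ followed by a translation. So $\mu$ has degree $p^2$, and the kernel of $d\mu$ consists exactly of the vectors tangent to the fibers. The map $\mu$ extends to a morphism from the complement of a finite subset of $S$ to $S$.

Let $Z$ be the divisorial part of the zero locus of $d\phi$. It is supported outside $S^\circ$, and we have a map
$$\theta:\phi^*\Omega^1_{{\bf P}^1}(Z)\to\Omega^1_S$$
with only finitely many zeros. Let $H$ be a large multiple of an ample divisor, and put $g=H^2/2+1$. Then $\dim|H|\geq g-1$, and
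\begin{equation}\label{degR}
2g-2+2H\cdot f-H\cdot Z\geq g,
\end{equation}
because $g$ grows quadratically with $H$.

Let $C\in|H|$ be general. It is smooth of genus $g$, and it avoids the zeros of $\theta$ and the points where $\mu$ is undefined. Passing through a given point with a given tangent direction imposes two conditions on $|H|$. Hence $C$ is tangent to the kernel of $\theta$ at only finitely many points, and none of them lies on the curve $S\setminus S^\circ$. Thus the map
$$\phi^*\Omega^1_{{\bf P}^1}(Z)|_C\to\Omega^1_C$$
is non-zero, and its divisor of zeros $R$ is supported in $S^\circ$. The degree of $R$ is the left hand side of (\ref{degR}).

Put $h=\mu|_C$. The divisor of zeros of $dh$ contains $R$, so the torsion of $N_h$ has length at least $g$. Moreover $dh\neq0$, and $h$ is generically injective by Lemma \ref{injective}. So $h$ is birational onto its image. The image determines $C$ up to finitely many choices. Therefore the maps $h$ form an irreducible family of dimension $\dim|H|$.

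It remains to see that $h$ is non-split. By purity, the pullback of $\pi:Y\to S$ under $\mu$ extends to an \'etale double cover of $S$. This cover is non-trivial since $\deg\mu$ is odd. As $\pi_1(S)={\bf Z}/2{\bf Z}$, it is isomorphic to $\pi$. Its restriction to the ample curve $C$ is connected.
\end{proof}

\section{Anti-invariant zero-cycles}\label{sec4}

In this section and the next, $\pi:Y\to S$ is an \'etale double cover of smooth connected projective surfaces with covering involution $\iota$. We assume that
\begin{equation}\label{hyp}
b_2(Y)-\rho(Y)>b_2(S)-\rho(S).
\end{equation}
Fix a prime $\ell\neq p$. The $\iota$-invariant parts of $H^2(Y,{\bf Q}_\ell(1))$ and of $\NS(Y)\otimes{\bf Q}$ are the corresponding groups of $S$. So (\ref{hyp}) says that some anti-invariant class in $H^2(Y,{\bf Q}_\ell(1))$ is not in the span of the divisor classes. This condition is unchanged by an algebraically closed extension of $k$.

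Let $\Omega$ be an algebraically closed field of infinite transcendence degree over $k$. By a \emph{subfield} we mean a subfield of $\Omega$ which contains $k$ and has finite transcendence degree over $k$. Suppose that $w_1,\ldots,w_s$ and $c_1,\ldots,c_s$ are two sequences, each algebraically independent over a subfield $L$. Then some $\tau\in\Aut(\Omega/L)$ sends every $w_j$ to $c_j$. We use this repeatedly.

We say that $x_1,\ldots,x_n\in Y(\Omega)$ are \emph{independent} over a subfield $K$ if
$$\td_K K(x_1,\ldots,x_n)=2n.$$
Any two $n$-tuples which are independent over $k$ are conjugate under $\Aut(\Omega/k)$. For $x\in Y(\Omega)$ we put
$$\la x\ra=[x]-[\iota(x)]\in\CH_0(Y_\Omega).$$
The group $\Aut(\Omega/k)$ acts on $\CH_0(Y_\Omega)$, and $\tau\la x\ra=\la\tau x\ra$.

For a subfield $K$, let $N_K\subset\CH_0(Y_\Omega)$ be the subgroup generated by the points $y$ with $\td_KK(y)\leq1$. It is stable under $\Aut(\Omega/K)$, and $N_K\subset N_{K'}$ whenever $K\subset K'$.

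Fix a transcendence basis $u,v$ of $k(Y)$ over $k$. If $x$ is independent over $k$, we call $u(x),v(x)\in\Omega$ the \emph{coordinates} of $x$. The field $k(x)$ is algebraic over the field they generate. Hence
\begin{equation}\label{coord}
\la x\ra\in N_K\quad\hbox{if $K$ contains a coordinate of $x$.}
\end{equation}

The first lemma is the argument of Bloch \cite{Blo} and Bloch and Srinivas \cite{BS}.

\begin{lemma}\label{diagonal}
If $x$ is independent over a subfield $K$, then $\la x\ra\notin N_K$.
\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed. Suppose that $\la x\ra\in N_K$. Then there is a curve $B\subset Y_K$ such that $\la x\ra$ vanishes in $\CH_0((Y_K\setminus B)_\Omega)$. The kernel of a base field extension on Chow groups is torsion. So a positive multiple of $\la x\ra$ already vanishes in $\CH_0((Y_K\setminus B)_{K(x)})$.

Identify $K(x)$ with the function field of $Y_K$. Then $\la x\ra$ is the restriction of $\Delta-\Gamma_\iota$ to the generic fiber of the first projection of $Y_K\times Y_K$, where $\Delta$ is the diagonal and $\Gamma_\iota$ is the graph of $\iota$. By the localization sequence there are an integer $m>0$ and a curve $B'\subset Y_K$ such that
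$$m(\Delta-\Gamma_\iota)=Z_1+Z_2\quad\hbox{in}\ \CH^2(Y_K\times Y_K),$$
with $Z_1$ supported on $B'\times Y_K$ and $Z_2$ supported on $Y_K\times B$.

Let $\alpha\in H^2(Y_K,{\bf Q}_\ell(1))$. The class $Z_1^*\alpha$ is a combination of the classes of the components of $B'$. The class $Z_2^*\alpha$ depends only on the pullback of $\alpha$ to the normalization of $B$. That pullback is a combination of classes of points, so $Z_2^*\alpha$ is also a combination of divisor classes. For an anti-invariant $\alpha$ we conclude that $2m\alpha$ is in the span of the divisor classes. This contradicts (\ref{hyp}).
\end{proof}

The goal of this section is the following.

\begin{proposition}\label{key}
Let $x_1,\ldots,x_n\in Y(\Omega)$ be independent over $k$, and let $L$ be a subfield such that $\la x_1\ra+\cdots+\la x_n\ra$ is fixed by $\Aut(\Omega/L)$. Then $\td_kL\geq2n$.
\end{proposition}

We first show that a counterexample would allow us to shorten sums of any length. This step goes back to Roitman \cite{Ro}.

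\begin{lemma}\label{shorten}
Assume that Proposition {\rm\ref{key}} fails for some $n\geq1$. Then for every $N\geq n-1$ there exist a subfield $K$, points $x_1,\ldots,x_N$ independent over $K$, and points $y_1,\ldots,y_{n-1}$ independent over $k$, such that
\begin{equation}\label{relation}
\sum_{i=1}^N\la x_i\ra-\sum_{j=1}^{n-1}\la y_j\ra\in N_K.
\end{equation}
\end{lemma}

\begin{proof}
For $N=n-1$, take $K=k$ and $y_j=x_j$. Assume that the data have been found for $N$. Choose $x_{N+1}$ independent over $K(x_1,\ldots,x_N,y_1,\ldots,y_{n-1})$, and put $y_n=x_{N+1}$.

The points $y_1,\ldots,y_n$ are independent over $k$, so they are conjugate to the assumed counterexample. Hence $\sum_{j=1}^n\la y_j\ra$ is fixed by $\Aut(\Omega/L)$ for some subfield $L$ with $\td_kL<2n$. One of the $2n$ coordinates of $y_1,\ldots,y_n$ is transcendental over $L$. Call it $w$, and suppose that it is a coordinate of $y_a$.

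Choose $c\in\Omega$ transcendental over the compositum of $L$ and $K(x_1,\ldots,x_{N+1})$. Choose $\tau\in\Aut(\Omega/L)$ with $\tau(w)=c$. Then
$$\sum_{j=1}^n\la y_j\ra=\sum_{j=1}^n\la\tau y_j\ra,$$
and $\la\tau y_a\ra\in N_{K(c)}$ by (\ref{coord}). Together with (\ref{relation}) this gives
$$\sum_{i=1}^{N+1}\la x_i\ra-\sum_{j\neq a}\la\tau y_j\ra\in N_{K(c)}.$$
The points $x_1,\ldots,x_{N+1}$ are independent over $K(c)$, by the choice of $c$. The $n-1$ points $\tau y_j$ with $j\neq a$ are independent over $k$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{key}}]
Suppose that the assertion fails for $n$, and apply Lemma \ref{shorten} with $N=2n-1$. Put $F=K(y_1,\ldots,y_{n-1})$, so that $\td_KF\leq2n-2$. For $J\subset\{1,\ldots,N\}$ put
$$r(J)=\td_FF(x_j : j\in J).$$
Then
$$r(\{1,\ldots,N\})\geq2N-(2n-2)=N+1.$$
Choose a subset $I$ for which $r(I)-|I|$ is minimal. The value at the empty set is $0$ and the value at the full set is positive. So the complement $I'$ of $I$ is not empty. By minimality,
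$$r(I\cup J)-r(I)\geq|J|\quad\hbox{for all}\ J\subset I'.$$

Put $F'=F(x_i:i\in I)$. The last inequality says that the sets $\{u(x_j),v(x_j)\}$, $j\in I'$, satisfy the hypothesis of Proposition \ref{Rado} over $F'$. Hence we can choose a coordinate $w_j$ of $x_j$ for each $j\in I'$ so that the $w_j$ are algebraically independent over $F'$.

Choose elements $c_j$, $j\in I'$, algebraically independent over $F(x_1,\ldots,x_N)$. Choose $\tau\in\Aut(\Omega/F')$ with $\tau(w_j)=c_j$ for all $j\in I'$. The automorphism $\tau$ preserves $N_K$, and it fixes the points $y_1,\ldots,y_{n-1}$ and $x_i$, $i\in I$. Applying $1-\tau$ to (\ref{relation}), we get
$$\sum_{j\in I'}\la x_j\ra-\sum_{j\in I'}\la\tau x_j\ra\in N_K.$$
Put $K'=K(c_j:j\in I')$. By (\ref{coord}), each $\la\tau x_j\ra$ with $j\in I'$ lies in $N_{K'}$. Therefore
$$\sum_{j\in I'}\la x_j\ra\in N_{K'}.$$

Fix $a\in I'$ and put $K''=K'(x_j:j\neq a)$. Then $\la x_a\ra\in N_{K''}$. But $x_1,\ldots,x_N$ are independent over $K'$, by the choice of the $c_j$. So $x_a$ is independent over $K''$. This contradicts Lemma \ref{diagonal}.
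\end{proof}

\section{Prym varieties of a family of curves}\label{sec5}

We keep the notation and the assumption (\ref{hyp}) of the previous section. Let $V$ be an irreducible component of $V_g(S)$, of dimension $d$. Embed its function field in $\Omega$, and let $K_0$ be the algebraic closure of the image. Then $\td_kK_0=d$. The generic point of $V$ gives a curve $h:C\to S_{K_0}$, whose image we denote by $\Gamma$.

Choose points $c_1,\ldots,c_d\in C(\Omega)$ with
$$\td_{K_0}K_0(c_1,\ldots,c_d)=d,$$
and put $z_i=h(c_i)\in S(\Omega)$.

\begin{lemma}\label{points}
We have $\td_kk(z_1,\ldots,z_d)=2d$.
\end{lemma}

\begin{proof}
Let $L_j$ be the algebraic closure of $k(z_1,\ldots,z_j)$ in $\Omega$, with $L_0=k$. We show by induction that $\td_kL_j=2j$. Assume this for some $j<d$. The compositum $K_0L_j$ has transcendence degree $d+j>2j$ over $k$. Hence $K_0\not\subset L_j$.

Suppose that $\td_{L_j}L_j(z_{j+1})\leq1$. Then $z_{j+1}$ lies on a curve $B$ defined over $L_j$. Since $z_{j+1}$ is a generic point of $\Gamma$ over $K_0L_j$, the curve $\Gamma_\Omega$ is an irreducible component of $B_\Omega$. As $L_j$ is algebraically closed, $\Gamma_\Omega$ and its normalization are defined over $L_j$. So the point $h$ of $V_g(S)(\Omega)$ is $L_j$-rational. This means that $K_0\subset L_j$, a contradiction. Thus $\td_kL_{j+1}=2j+2$.
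\end{proof}

\begin{theorem}\label{upper}
Let $\pi:Y\to S$ be an \'etale double cover satisfying {\rm(\ref{hyp})}. A split component of $V_g(S)$ has dimension at most $g$. A non-split component has dimension at most $g-1$.
\end{theorem}

\begin{proof}
Let $C'$ be a connected component of $C\times_SY$, and let $h':C'\to Y_{K_0}$ be the projection. Both are defined over $K_0$. Lift each $c_i$ to a point $c_i'\in C'(\Omega)$, and put $x_i=h'(c_i')$. Since $\pi(x_i)=z_i$, the points $x_1,\ldots,x_d$ are independent over $k$ by Lemma \ref{points}. Put
$$z=\la x_1\ra+\cdots+\la x_d\ra.$$

Assume that $V$ is split. Then $C'\cong C$. Let $\xi\in\Pic^d(C')(\Omega)$ be the class of $c'_1+\cdots+c'_d$, and put $L=K_0(\xi)$. Then $\td_kL\leq d+g$. We have $z=(1-\iota_*)h'_*\xi$, so $z$ is fixed by $\Aut(\Omega/L)$. Proposition \ref{key} gives $2d\leq d+g$.

Assume that $V$ is non-split. Then $C'$ is a connected \'etale double cover of $C$. Thus $g\geq1$, and $C'$ has genus $2g-1$. The involution $\iota$ acts on $C'$, compatibly with $h'$. The anti-invariant part of $H^1(C',{\bf Q}_\ell)$ has dimension
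$$2(2g-1)-2g=2g-2.$$
So the image of $1-\iota$ on the Jacobian of $C'$, the Prym variety, has dimension $g-1$. This holds for $p=2$ as well.

The image $Q$ of the morphism $1-\iota:\Pic^d(C')\to\Pic^0(C')$ is a translate of the Prym variety, defined over $K_0$. Let $\xi\in Q(\Omega)$ be the class of $\sum_i(c_i'-\iota c_i')$, and put $L=K_0(\xi)$. Then $\td_kL\leq d+g-1$. We have $z=h'_*\xi$, so $z$ is fixed by $\Aut(\Omega/L)$. Proposition \ref{key} gives $2d\leq d+g-1$.
\end{proof}

\begin{remark}
Theorem \ref{upper} makes no assumption on the canonical class of $S$, on the singularities of the curves, or on the separability of the family.
\end{remark}

\section{Dimension of Severi varieties}\label{sec6}

\begin{theorem}\label{Main1}
Let $S$ be an Enriques surface with an \'etale double cover by a $K3$ surface $Y$ such that $\rho(Y)<22$. Then every split component of $V_g(S)$ has dimension $g$, and every non-split component has dimension $g-1$.
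\end{theorem}

\begin{proof}
Since $b_2(Y)=22$ and $\rho(S)=b_2(S)$, the inequality (\ref{hyp}) holds. Theorem \ref{upper} gives the upper bounds, and Lemma \ref{lower} gives the lower bounds.
\end{proof}

Assertion $(1)$ of Theorem \ref{main} follows from Proposition \ref{known} and Theorem \ref{Main1}. Assertion $(2)$ is Proposition \ref{unirational}. This proves Theorem \ref{main}.

We can now show that the families of Proposition \ref{cusps} fill out whole components.

\begin{theorem}\label{Main2}
Let $p$ be odd and let $S$ be an Enriques surface which is not unirational. For infinitely many $g$ there is an irreducible component $V$ of $V_g(S)$ of dimension $g-1$ such that the general member of $V$ is not an immersion and $V_g(S)$ is non-reduced at the generic point of $V$.
\end{theorem}

\begin{proof}
Take a genus one fibration on $S$. It is elliptic, because a quasi-elliptic surface over ${\bf P}^1$ is unirational. The family of Proposition \ref{cusps} has dimension at least $g-1$ and lies in a non-split component $V$. By Theorem \ref{main}, we have $\dim V=g-1$, so the family is dense in $V$.

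For a general $h\in V$, the torsion of $N_h$ has length at least $g$. Hence $h$ is not an immersion, and
$$\dim H^0(C,N_h)\geq g>\dim V.$$
Thus $V_g(S)$ is singular at the general point of $V$, and therefore non-reduced there.
\end{proof}

\begin{remark}
Theorem \ref{main} includes the case $p=2$. The construction behind Theorem \ref{Main2} does not, since multiplication by $2$ maps an elliptic Enriques surface to its Jacobian and not to itself. We do not know whether Theorem \ref{Main2} holds for singular Enriques surfaces in characteristic $2$.
\end{remark}

\end{document}
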